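\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\Grad}{\mathrm{Grad}}
\newcommand{\Filt}{\mathrm{Filt}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\HL}{\mathsf{H}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

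\title[A short proof of hyperbolic localization]{A short proof of hyperbolic
localization in Donaldson--Thomas theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Descombes and of Kinjo--Park--Safronov
that hyperbolic localization sends the Donaldson--Thomas sheaf of an oriented
d-critical stack to a twist of the Donaldson--Thomas sheaf of its stack of graded
points. It covers perverse sheaves, monodromic mixed Hodge modules and monodromic
perverse Nori motives, and includes the compatibility with smooth pullbacks and
products. Braden's theorem is not used: on a critical chart, the statement reduces
to the Thom isomorphism. Equivariant charts are compared by solving one explicit
matrix equation, which replaces both the embedding theorem for charts and the
Morse lemma with parameters.
\end{abstract}

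\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{The Donaldson--Thomas sheaf}

Fix an algebraically closed field $k$ of characteristic zero. By a stack we mean a
quasi-separated Artin $1$-stack with affine stabilizers, locally of finite type
over $k$. Algebraic spaces satisfy the same conditions.

A d-critical structure $s$ on a stack $\mX$ presents it, smooth locally, as the
critical locus of a function on a smooth scheme \cite{Joy}. An orientation $o$ is
a square root of the canonical bundle of $(\mX,s)$. It allows the local vanishing
cycles to be glued into the Donaldson--Thomas (DT) sheaf $P_{\mX,o}$
\cite{BBDJS,BBBBJ}. Throughout, this may be read as a perverse sheaf, a monodromic
mixed Hodge module (if $k=\bC$) or a monodromic perverse Nori motive. We write
$\{1\}=[2](1)$. In the monodromic theories this twist has a square root.

\subsection*{Hyperbolic localization}

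An algebraic space $X$ with a $\Gm$-action has a fixed locus $X^0$ and an
attractor $X^+$. For a stack $\mX$, their roles are played by
$\Grad(\mX)=\Map(B\Gm,\mX)$ and $\Filt(\mX)=\Map([\bA^1/\Gm],\mX)$ \cite{HL}.
Evaluation at $0$ and at $1$ gives correspondences
\[
X^0\xleftarrow{\ p\ }X^+\xrightarrow{\ \eta\ }X,\qquad
\Grad(\mX)\xleftarrow{\ p\ }\Filt(\mX)\xrightarrow{\ \eta\ }\mX ,
\]
and $p_!\eta^*$ is the hyperbolic localization functor. At a $k$-point $x$ of
$\Grad(\mX)$, the tangent space $T_x$ of $\mX$ and the Lie algebra
$\mathfrak g_x$ of the stabilizer in $\mX$ are graded. The index is
\[
\Ind(x)=\dim T_x^{>0}-\dim T_x^{<0}-\dim\mathfrak g_x^{>0}+\dim\mathfrak g_x^{<0}.
\]
The same formula, with $\mathfrak g_x=0$, defines the index on $X^0$.

\subsection*{The main result}

We reprove the two forms of the main theorem of \cite{Des25}.

\begin{theorem}[Theorem \ref{theospace}]
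Let $X$ be an algebraic space with a $\Gm$-action, an invariant d-critical
structure and an equivariant orientation. Then $X^0$ is canonically an oriented
d-critical space, and there is a canonical isomorphism
$p_!\eta^*P_X\simeq P_{X^0}\{-\Ind/2\}$.
\end{theorem}

\begin{theorem}[Theorem \ref{theomain}]\label{theointro}
Let $\mX$ be an oriented d-critical stack. Then $\Grad(\mX)$ is canonically an
oriented d-critical stack, $\Ind$ is locally constant, and there is a canonical
isomorphism
\[
p_!\eta^*P_{\mX}\simeq P_{\Grad(\mX)}\{-\Ind/2\},
\]
compatible with smooth pullbacks and exterior products.
\end{theorem}

We take as given what is needed to state these results: the six operations,
vanishing cycles with their Thom--Sebastiani isomorphism, the stacks $\Grad$ and
$\Filt$, and the DT sheaf with its pullback and product isomorphisms. The one other
deep input is the slice theorem of Alper--Hall--Rydh, on which \cite{Des25} also
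relies. We use no earlier result on the hyperbolic localization of sheaves or on
equivariant critical charts.

\subsection*{Sketch of the proof}

Let $\sigma$ be the natural section of $p$. The contraction principle identifies
$p_!\eta^*$ with $\sigma^!\eta^*$, which commutes with smooth pullback, up to a
twist, by purity. This brings us to an invariant function $f$ on a smooth affine
$\Gm$-scheme $U$. Three steps remain.

\begin{itemize}
\item \emph{The local isomorphism} (Proposition \ref{proplocal}). Restricting
vanishing cycles from $U$ to $U^+$ gives a morphism. After a retraction along the
real flow, its source and target are both computed by the Thom isomorphism, so it
is invertible.
\item \emph{The Hessian determines the chart} (Lemma \ref{lemhessian}). Two
equivariant charts with isomorphic Hessians at a fixed point have a common étale
neighbourhood. We write this neighbourhood down, as the scheme of solutions of
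$\delta=B\xi$ and $B+BMB=A$. So any two charts of the same scheme become locally
isomorphic once each is stabilized by the Hessian of the other.
\item \emph{Gluing} (Theorem \ref{theomain}). Stabilizing means multiplying by a
chart of the point. The local isomorphism is multiplicative, so only
$(\bA^2,xy)$ has to be checked. That case is the definition of the half Tate twist.
\end{itemize}

\subsection*{Content}

Section \ref{sectsix} lists the sheaf theory that we need. Section \ref{secthyp}
treats hyperbolic localization and proves the local isomorphism. Section
\ref{sectrec} recalls the DT sheaf. Section \ref{sectproof} proves the theorem for
stacks, and Section \ref{sectapp} deduces the theorem for spaces.

\subsection*{Relations to other works}

The theorem for spaces is due to Descombes \cite{Des22}. It was extended to stacks
by Descombes \cite{Des25} and, independently, for $(-1)$-shifted symplectic stacks,
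by Kinjo--Park--Safronov \cite{KPS}; see also \cite[\S6.2]{BDIKP}. The Lagrangian
classes announced in \cite{KKPS} give morphisms for more general correspondences.
They require a relative theory of DT sheaves, and invertibility is a further
statement.

Several parts of our argument come from these papers. The plan of gluing local
isomorphisms, with stabilization handled by Thom--Sebastiani, is from \cite{Des22}.
Using the contraction principle and passing from spaces to stacks is the route of
\cite[\S7]{KPS}, whose graded determinant lines we also adopt. The principle itself
is due in this generality to Drinfeld--Gaitsgory \cite[Theorem C.5.3]{DG}; see also
\cite[Proposition A.1]{Kha}. The induced orientation is that of \cite{Des25}, and we
glue it fibre by fibre as is done there and in \cite{Joy}.

The simplification is in the two steps that carry the difficulty. First, the local
isomorphism is obtained in \cite{Des22,Des25,KPS} from Braden's theorem \cite{Bra},
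in the manner of \cite{Ric}. For this purpose \cite{Des25} proves Braden's theorem
and a relative Bia\l ynicki-Birula theorem for stacks. All of this is replaced by
Lemma \ref{lemcontr} and Proposition \ref{proplocal}. Kontsevich and Soibelman
already argued topologically for vector bundles with weights $\pm1$
\cite[\S7.8]{KS}, and passing to linear coordinates appears in \cite{DM}. The pair
of sets that we retract is an index pair in the spirit of Conley \cite{Con} and
Goresky--MacPherson \cite{GM}.

Second, \cite{Des25} compares two charts by embedding both equivariantly in a third
and proving an equivariant Morse lemma with parameters for each embedding, within a
theory of stacky charts and quadratic bundles. Lemma \ref{lemhessian} replaces
this. Its substitution $\delta=B\xi$ is the classical device behind Tougeron's
implicit function theorem \cite{Tou}. Our observation is that equality of the
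Hessians makes the linearization of the resulting equation unipotent, and that its
scheme of solutions is automatically equivariant.

We do not revisit the applications to wall crossing and to cohomological Hall
algebras.

\section{Six functors and vanishing cycles}\label{sectsix}

Let $\mD(-)$ be one of the three coefficient theories, with unit $\un$. For the six
operations on stacks see \cite{LZ,Tub}, and for their monodromic form see \cite{DS}
and \cite[\S4]{Des25}. We use base change, localization, the K\"unneth formula and
homotopy invariance. We also use the purity isomorphism $g^!\simeq g^*\{d\}$ for
$g$ smooth of relative dimension $d$, which is compatible with composition, base
change and products. Perverse objects and their morphisms satisfy smooth descent.
An object on a closed subscheme is identified with its direct image.

Let $f$ be a function on a smooth scheme $U$, with no nonzero critical value. We
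write $\Phi_f\in\mD(U)$ for the monodromic vanishing cycles of $\un_U$, normalized
by $\Phi_0=\un$. This object is supported on $\Crit(f)$ and has the following
standard properties \cite{Mas,DS}.

\begin{enumerate}
\item[(V1)] For $g:V\to U$ there is a restriction map $g^*\Phi_f\to\Phi_{fg}$. It is
compatible with composition, and invertible if $g$ is smooth.
\item[(V2)] There is a Thom--Sebastiani isomorphism
$\Phi_{f_1}\boxtimes\Phi_{f_2}\simeq\Phi_{f_1\boxplus f_2}$. It is associative,
commutative, and compatible with restriction maps.
\item[(V3)] Let $k=\bC$, and let $j$ be the inclusion of
$\{\operatorname{Re}f>0\}$. The Betti realization of $\Phi_f$ is the restriction to
$f^{-1}(0)$ of the fibre of $\bQ\to Rj_*\bQ$, and (V1) is realized by pullback in
cohomology.
\end{enumerate}

Realization commutes with these operations and is conservative on constructible
objects. By the Lefschetz principle, the invertibility of a morphism built from
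them on a variety can therefore be tested for $k=\bC$, in the analytic topology.

\section{Hyperbolic localization for spaces and stacks}\label{secthyp}

Let $Y$ be either an algebraic space with a $\Gm$-action or a stack with the
trivial action. An equivariant map from a space $R$ to a stack $\mX$ means a
morphism $[R/\Gm]\to\mX$. Put
\[
Y^0=\Map^{\Gm}(\pt,Y),\qquad Y^+=\Map^{\Gm}(\bA^1,Y),
\]
so that $\mX^0=\Grad(\mX)$ and $\mX^+=\Filt(\mX)$. These are algebraic
\cite[\S1]{HL}, and their formation commutes with fibre products. Let
$\sigma:Y^0\to Y^+$ be induced by $\bA^1\to\pt$. Put $\iota=\eta\sigma$ and
\[
\HL_Y=\sigma^!\eta^*:\mD(Y)\longrightarrow\mD(Y^0).
\]

\subsection{The contraction principle}

Scaling the source $\bA^1$ defines $a:\bA^1\times Y^+\to Y^+$. If $\pi$ denotes the
projection forgetting $\bA^1$, then
\[
a(1,-)=\id,\qquad a(0,-)=\sigma p,\qquad pa=p\pi,\qquad a\circ(1\times\sigma)=\sigma\pi .
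\]
Call $F\in\mD(Y^+)$ \emph{conic} if $a^!F\simeq\pi^!F$ on $\Gm\times Y^+$.
Equivariant objects are conic, and so is every $p^!G$. On $\Filt(\mX)$ every object
is conic, since $a\simeq\pi$ over $\Gm$.

\begin{lemma}[Drinfeld--Gaitsgory]\label{lemcontr}
For conic $F$, the map $\sigma^!F=p_!\sigma_!\sigma^!F\to p_!F$ is invertible.
\end{lemma}

\begin{proof}
Put $M=a^!F$ and let $\epsilon:M\to\pi^!\pi_!M$ be the unit. The cone of
$0^!\epsilon$ is $\pi_!j_*j^*M$, where $j$ is the inclusion of $\Gm\times Y^+$. It
does not change if we replace $M$ by $\pi^!F$, so it vanishes by homotopy
invariance. We obtain a natural map
\[
u_F=(0^!\epsilon)^{-1}\circ 1^!\epsilon:F\longrightarrow p^!\sigma^!F .
\]
If $F=p^!G$, then $M$ is in the image of $\pi^!$, so $\epsilon$ and $u_F$ are
invertible. For any conic $F$, the source and target of $(1\times\sigma)^!\epsilon$
are in the image of the fully faithful functor $\pi^!$. This morphism is invertible
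at $0$, hence also at $1$, so $\sigma^!u_F$ is invertible.

By Yoneda, it suffices to show that $\sigma^!:\Hom(F,p^!G)\to\Hom(\sigma^!F,G)$ is
bijective. It is injective because
$u_{p^!G}\circ\alpha=p^!\sigma^!\alpha\circ u_F$. It is surjective because $\gamma$
is the image of $p^!\bigl(\gamma\circ(\sigma^!u_F)^{-1}\bigr)\circ u_F$.
\end{proof}

In particular $\HL_\mX\simeq p_!\eta^*$ for every stack $\mX$.

\subsection{Functoriality}

Let $g:Y'\to Y$ be smooth and equivariant, with relative tangent complex $T_g$. Let
$d_g^0$ and $d_g^+$ be the ranks of the parts of $\iota^*T_g$ of zero and positive
weight. The relative tangent complexes of $g^0$ and $g^+$ at a point $y$ are
$(y^*T_g)^{\Gm}$ and $\Gamma(\bA^1,y^*T_g)^{\Gm}$ \cite[\S1.2]{HL}. They have no
cohomology in positive degrees, so $g^0$ and $g^+$ are smooth, of relative
dimensions $d_g^0$ and $d_g^0+d_g^+$. Purity turns the identity
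$\sigma'^!g^{+!}=g^{0!}\sigma^!$ into an isomorphism
\begin{equation}\label{eqbeta}
\beta_g:\HL_{Y'}\,g^*\simeq g^{0*}\,\HL_Y\{-d_g^+\}.
\end{equation}
There is also a K\"unneth map
$\HL F_1\boxtimes\HL F_2\to\HL(F_1\boxtimes F_2)$. Like purity, $\beta$ is compatible
with composition and with products. Under Lemma \ref{lemcontr}, $\beta_g$ and the
K\"unneth map become, by adjunction, the usual exchange map
$p'_!g^{+!}\to g^{0!}p_!$ and the K\"unneth isomorphism for $p_!$. These are the maps
meant in Theorem \ref{theointro}.

If $R$ is an invariant closed subscheme of an affine $\Gm$-scheme $U$, then
$R^0=R\cap U^0$ and $R^+=R\cap U^+$. By base change, $\HL_R$ is the restriction of
$\HL_U$ to objects supported on $R$, compatibly with $\beta$ and with products.

\subsection{The local isomorphism}

Let $U$ be a smooth affine $\Gm$-scheme, and $f$ an invariant function with no
nonzero critical value. The schemes $U^0$ and $U^+$ are smooth, and $p$ is smooth
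of relative dimension $d_U^+=\operatorname{rk}T_U^{>0}$ \cite{BB}. The restrictions
$f^0,f^+$ of $f$ satisfy $f^+=f^0p$. So (V1) and purity give
\begin{equation}\label{eqh}
h_f:\ \HL_U\Phi_f\longrightarrow\sigma^!\Phi_{f^+}\simeq\sigma^!p^*\Phi_{f^0}
\simeq\sigma^!p^!\Phi_{f^0}\{-d_U^+\}=\Phi_{f^0}\{-d_U^+\}.
\end{equation}

\begin{proposition}\label{proplocal}
The map $h_f$ is invertible. It satisfies
$h_{f_1\boxplus f_2}=h_{f_1}\boxtimes h_{f_2}$. If $g:U'\to U$ is smooth and
equivariant, then $\beta_g$ identifies $h_{fg}$ with $g^{0*}h_f\{-d_g^+\}$.
\end{proposition}

\begin{proof}
The product formula holds because restriction maps and purity are multiplicative.
For the last assertion, the first arrows of \eqref{eqh} agree by (V1), applied to
$\eta g^+=g\eta'$. The remaining arrows compose, on both sides, to the isomorphism
given by purity for $pg^+=g^0p'$ and for $g^0$.

To prove invertibility we take $k=\bC$. Let $u\in U^0$. We may assume $f(u)=0$, as
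otherwise both stalks vanish. Put $\Lambda=p^{-1}(u)\subset f^{-1}(0)$. The objects
$\eta^*\Phi_f$ and $\Phi_{f^+}$ are conic by (V1). By Lemma \ref{lemcontr}, base
change and (V3), we must show that
\begin{equation}\label{eqstalk}
H^*_c(\Lambda,Rj_*\bQ)\longrightarrow H^*_c(\Lambda,Rj^+_*\bQ)
\end{equation}
is bijective. Here $j$ is the inclusion of $\Omega=\{\operatorname{Re}f>0\}$ in $U$,
and $j^+$ is that of $\Omega\cap U^+$ in $U^+$.

Choose an equivariant map $U\to T_uU$ sending $u$ to $0$, with derivative the
identity. It gives analytic coordinates $(z,x,y)$ near $u$, with values in the
parts of zero, positive and negative weight. In these coordinates $U^+=\{y=0\}$ and
$\Lambda=\{y=z=0\}$. Choose a Hermitian norm for which the weight spaces are
orthogonal, and a small ball $D=\{|x|<\rho\}$ in $\Lambda$. Then $\Lambda$ is the
increasing union of the translates $tD$ for $t\geq1$, and $\Omega$ is invariant. So
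it suffices to treat \eqref{eqstalk} with $D$ in place of $\Lambda$. Put
\[
V_\varepsilon=\Omega\cap\{|z|<\varepsilon,\ |y|<\varepsilon,\ |x|<\rho+\varepsilon\},
\qquad A_\varepsilon=V_\varepsilon\cap\{|x|>\rho-\varepsilon\}.
\]
Since $\bar D$ and $\partial D$ are compact,
\[
H^*_c(D,Rj_*\bQ)=H^*(\bar D,\partial D;Rj_*\bQ)
=\varinjlim_{\varepsilon\to0}H^*(V_\varepsilon,A_\varepsilon).
\]
The same holds for $j^+$ after intersecting with $\{y=0\}$, and our map is
restriction to $\{y=0\}$.

The action of real $t\geq1$ fixes $z$ and $f$, does not increase $|y|$, and
increases $|x|$ strictly and without bound when $x\neq0$. Flowing until
$|x|\geq\rho$ therefore deformation retracts both $A_\varepsilon$ and
$V_\varepsilon\setminus\{x=0\}$ onto $V_\varepsilon\cap\{|x|\geq\rho\}$. Together
with the Thom isomorphism, this gives
\[
H^*(V_\varepsilon,A_\varepsilon)\simeq
H^*(V_\varepsilon,V_\varepsilon\setminus\{x=0\})\simeq
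H^{*-2d_U^+}(V_\varepsilon\cap\{x=0\}).
\]
Both isomorphisms commute with restriction to $\{y=0\}$, which is preserved by the
flow and transverse to $\{x=0\}$. Finally $f(z,0,y)=f(z,0,0)$ by invariance. Hence
$V_\varepsilon\cap\{x=0\}$ is the product of $V_\varepsilon\cap\{x=y=0\}$ with the
ball $\{|y|<\varepsilon\}$, and restriction is bijective.
\end{proof}

\section{Recollection on the DT sheaf}\label{sectrec}

\subsection{Critical charts and orientations}

Let $R$ be a closed subscheme, with ideal $I$, of a smooth affine scheme $U$. A
section of Joyce's sheaf $\mathcal S^0_R$ is a class $f\in\mathcal O(U)/I^2$ with
$df\in I\Omega_U$ and $f|_{R^{red}}=0$. Sections are pulled back by pulling back
functions \cite[Theorem 2.1, Proposition 2.3]{Joy}.

Let $s$ be a section of $\mathcal S^0_\mX$. A \emph{chart} $C=(R,U,f)$ consists of a
smooth map $r:R\to\mX$ and a function $f$ on a smooth affine scheme $U$, with
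$R=\Crit(f)$ and $r^\star s=f+I^2$. The section $s$ is a d-critical structure if
charts cover $\mX$. Its pullback by any smooth map is then d-critical
\cite[Proposition 2.8, \S2.8]{Joy}. We use three operations on charts:
\begin{itemize}
\item \emph{restriction} along a smooth map $U'\to U$, which includes isomorphisms
of charts;
\item the \emph{product} $(R_1\times R_2,U_1\times U_2,f_1\boxplus f_2)$, a chart of
$\mX_1\times\mX_2$;
\item \emph{stabilization} $C\times E$, the product with a chart $(\pt,E,q)$ of the
point, where $q$ is a nondegenerate quadratic form on a vector space $E$.
\end{itemize}
At $y\in R(k)$, the quadratic part of $f$ is a nondegenerate form on
$N_y=T_yU/T_yR$. We call this quadratic space the \emph{Hessian}. Restriction does
not change it, and stabilization replaces it by $N_y\oplus E$.

Line bundles will be taken on reduced stacks. They carry a locally constant integer
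degree, which for a determinant is the rank, and they obey the Koszul sign rule. We
write $L\langle m\rangle$ for $L$ with its degree raised by $m$. Squares
$L^{\otimes2}$ are regarded as ungraded. For a chart $C$ put
\[
L_C=\det\Omega_U\otimes(\det\Omega_{R/\mX})^{-1}\quad\text{on }R^{red}.
\]
The canonical bundle $K_\mX$ comes with isomorphisms
$r^*K_\mX\simeq L_C^{\otimes2}$ that are compatible with the three operations
\cite[Theorems 2.28, 2.56]{Joy}. For stabilization, $(\det E^\vee)^{\otimes2}$ is
trivialized by $(z_1\wedge\dots\wedge z_n)^{\otimes2}$ when $q=\sum z_i^2$.

An orientation is a line bundle $o$ with an isomorphism
$o^{\otimes2}\simeq K_\mX$. In the introduction $o$ had degree zero. From now on we
allow any degree.

\subsection{The DT sheaf}

Put $\bS=\Phi_{z^2}\in\mD(\pt)$. It is invertible, since
$\bS^{\otimes2}\simeq\Phi_{xy}\simeq\un\{-1\}$. If $L$ is a graded line bundle with
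a trivialization of $L^{\otimes2}$, its sections of square $1$ form a
$\bZ/2$-torsor. Let $[L]$ be the twist of $\bS^{-\deg L}$ by this torsor. The
symmetry of $\bS\otimes\bS$ is $-1$, because exchanging $z_1$ and $z_2$ reverses the
vanishing circle of $z_1^2+z_2^2$. So $L\mapsto[L]$ is a symmetric monoidal functor.

The DT sheaf $P_{\mX,o}$ is defined by gluing
(\cite[Theorems 5.4, 6.9]{BBDJS}, \cite[Theorem 4.8]{BBBBJ}; see \cite{KPS} for
signs and products, and \cite{Des25} for Hodge and Nori coefficients on stacks). By
construction it comes with isomorphisms
\[
\omega_C:r^*P_{\mX,o}\simeq\Phi_f\otimes[L_C\otimes o^{-1}]
\]
for all charts, with the following properties.
\begin{enumerate}
\item[(P1)] The $\omega_C$ are compatible with restriction, through (V1).
\item[(P2)] The product isomorphism
$P_{\mX_1\times\mX_2}\simeq P_{\mX_1}\boxtimes P_{\mX_2}$ is defined by
$\omega_{C_1\times C_2}=\omega_{C_1}\boxtimes\omega_{C_2}$, through (V2). It is the
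identity when $\mX_2$ is the trivially oriented point, for which $P_\pt=\un$.
\item[(P3)] Let $g:\mX'\to\mX$ be smooth, $s'=g^\star s$ and
$o'=g^*o\otimes\det T_g^\vee$. The pullback isomorphism
$g^*P_{\mX,o}\simeq P_{\mX',o'}$ is defined by regarding each chart of $\mX'$ as a
chart of $\mX$.
\end{enumerate}
The object $P_{\mX,o}$ is perverse if $\deg o=0$, and
$P_{\mX,o\langle m\rangle}\simeq P_{\mX,o}\otimes\bS^m$.

\subsection{The square root of the Tate twist}

Fix $\sqrt{-1}\in k$. A \emph{quadratic representation} is a representation $E$ of
$\Gm$ with an invariant nondegenerate quadratic form $q$. We can write
$q=q|_{E^0}+\sum_ix_iy_i$, where $(x_i)$ and $(y_i)$ are coordinates on $E^{>0}$ and
$E^{<0}$. The volume form
\[
\nu_E=\bigwedge_i\Bigl(\tfrac{\sqrt{-1}}{2}\,x_i\wedge y_i\Bigr)\in\det(E^{\neq0})^\vee
\]
does not depend on the coordinates, since $(x_i)$ and $(y_i)$ transform
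contragrediently. It is multiplicative in $E$. It has square $1$, since for
$x,y=z_1\pm\sqrt{-1}z_2$ we have $xy=z_1^2+z_2^2$ and
$\frac{\sqrt{-1}}2x\wedge y=z_1\wedge z_2$.

For the plane $E=(\bA^2,xy)$ with weights $(1,-1)$, we obtain
\begin{equation}\label{eqhalf}
\un\xrightarrow{\ \omega_E\ }\Phi_{xy}\otimes[\det E^\vee]
\xrightarrow{\ h_{xy}\otimes\nu_E\ }\un\{-1\}\otimes\bS^{-2}.
\end{equation}
We use \eqref{eqhalf} to identify $\bS^{-2}$ with $\un\{1\}$, and write $\{m/2\}$
for the tensor product with $\bS^{-m}$. Up to the choice of $\sqrt{-1}$, this is the
usual identification by dimensional reduction.

\section{Hyperbolic localization of the DT sheaf}\label{sectproof}

Fix a d-critical stack $(\mX,s)$. A chart is \emph{equivariant} if $\Gm$ acts on
$U$, the function $f$ is invariant, and $r$ is equivariant. We restrict such charts
along equivariant maps and stabilize them by quadratic representations. The Hessian
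at a fixed point is a quadratic representation.

To \emph{shrink} an affine $\Gm$-scheme at a fixed point $y$ is to invert an
invariant function that does not vanish at $y$. Shrinking can remove any invariant
closed subset not containing $y$. Indeed its ideal contains a homogeneous element
that does not vanish at $y$, and such an element has weight zero.

\subsection{The Hessian determines the chart}

\begin{lemma}\label{lemhessian}
Let $(R,U_1,f_1)$ and $(R,U_2,f_2)$ be equivariant charts with the same map
$R\to\mX$. Suppose that their Hessians at a fixed point $y$ are isomorphic quadratic
representations. Then there are an affine $\Gm$-scheme $W$, a fixed point $w\in W$,
and equivariant étale maps $g_i:(W,w)\to(U_i,y)$ such that $f_1g_1=f_2g_2$, and such
that $g_1$ and $g_2$ induce the same map $\Crit(f_1g_1)\to R$.
\end{lemma}

\begin{proof}
\emph{Reduction to $U_1=U_2$.} Choose invariant complements to $T_yR$ in the
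$T_yU_i$. The hypothesis then identifies $T_yU_1$ and $T_yU_2$ with one
representation $E$, compatibly with $T_yR$ and with the quadratic parts of the
$f_i$. Choose an equivariant map $z_1:(U_1,y)\to(E,0)$ with derivative the identity,
and extend $z_1|_R$ to an equivariant map $z_2:U_2\to E$. The derivative of $z_2$ is
the identity on $T_yR$. Adding to its components homogeneous elements of the ideal
of $R$, we make it the identity on all of $E$.

Shrink $U=U_1\times_EU_2$ at $(y,y)$ so that it is étale over $U_1$, $U_2$ and $E$,
and shrink $R$ accordingly. The diagonal copy of $R$ is open and closed in the
preimage of $R\subset U_i$, since that preimage is étale over $R$. After shrinking
again, $R=\Crit(f_1)=\Crit(f_2)$ in $U$. Let $I$ be its ideal and $z:U\to E$ the
étale map. Both functions represent $r^\star s$, so $f_2-f_1\in I^2$. They also have
the same quadratic part at $y$.

\emph{The equations.} View elements of $\Sym^2E$ and $\Sym^2E^\vee$ as symmetric
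maps $E^\vee\to E$ and $E\to E^\vee$. The components of
$\xi=\partial f_1/\partial z:U\to E^\vee$ generate $I$. Hence
\[
f_2-f_1=\langle\xi,A\xi\rangle\qquad\text{for some }A:U\to\Sym^2E .
\]
Shrink $U\times U$ at $(y,y)$ to a scheme $V$ on which $\delta(u,v)=z(v)-z(u)$ cuts
out the diagonal. Taylor's formula reads
\[
f_1(v)=f_1(u)+\langle\xi(u),\delta\rangle+\langle M\delta,\delta\rangle
\qquad\text{for some }M:V\to\Sym^2E^\vee .
\]
Replacing $A$ and $M$ by their components of weight zero, we may assume that they
are equivariant. Let $W\subset V\times\Sym^2E$ be the invariant closed subscheme of
triples $(u,v,B)$ such that
\begin{equation}\label{eqW}
\delta(u,v)=B\,\xi(u),\qquad B+B\,M(u,v)\,B=A(u).
\end{equation}
On $W$ we have
\[
f_1(v)=f_1(u)+\langle\xi(u),(B+BMB)\xi(u)\rangle=f_2(u).
\]
On the subscheme $u^{-1}(R)$ we have $\xi(u)=0$, so $\delta=0$ and $v=u$. We take
$g_1=v$ and $g_2=u$. It remains to find a fixed point of $W$ over $(y,y)$ at which
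both are étale, and to shrink $W$ there.

\emph{Étaleness.} Put $A_0=A(y)$ and $M_0=M(y,y)$. The derivative of $\xi$ at $y$ is
$2M_0$. The quadratic part of $f_2-f_1$ vanishes, which says that
\[
M_0A_0M_0=0 .
\]
The invariant element $B_0=A_0-A_0M_0A_0$ therefore satisfies
$B_0+B_0M_0B_0=A_0$ and $(B_0M_0)^2=0$. So $w=(y,y,B_0)$ is a fixed point of $W$.
Since $\xi(y)=0$, the linearization of \eqref{eqW} at $w$ is
\[
\dot v=(1+2B_0M_0)\,\dot u,\qquad
\dot B+B_0M_0\dot B+\dot BM_0B_0=\ell(\dot u,\dot v),
\]
for some linear map $\ell$. Left multiplication by $B_0M_0$ and right
multiplication by its transpose $M_0B_0$ are commuting nilpotent operators. The
operator applied to $\dot B$ is thus unipotent, and the Jacobian with respect to
$(v,B)$ is invertible. Hence $u:W\to U$ is étale at $w$. So is $v$, because
$1+2B_0M_0$ is invertible.
\end{proof}

\subsection{Existence and comparison of equivariant charts}

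We use three published results.
\begin{enumerate}
\item[(a)] Let $x$ be a $k$-point of a stack and $H$ a linearly reductive subgroup
of its stabilizer. There is an affine $H$-scheme $R$, with a fixed point $y$, and a
smooth map from $[R/H]$ to the stack that sends $y$ to $x$ and induces the given
inclusion of $H$ \cite[Theorem 1.1]{AHR}.
\item[(b)] Every $k$-point of an algebraic space with a $\Gm$-action has an
equivariant affine étale neighbourhood \cite[Theorem 4.1]{AHR}.
\item[(c)] Let $R$ be a d-critical scheme, closed in a smooth scheme $U$ with
$T_yU=T_yR$. If $f$ represents the d-critical structure, then $R=\Crit(f)$ near $y$
\cite[Proposition 2.7]{Joy}.
\end{enumerate}

\begin{proposition}\label{propcharts}
\leavevmode
\begin{enumerate}
\item[$i)$] The section $\iota^\star s$ is a d-critical structure on $\mX^0$. The
triples $C^0=(R^0,U^0,f^0)$, for $C$ an equivariant chart, are charts that cover
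$\mX^0$.
\item[$ii)$] Let $C_1,C_2$ be equivariant charts. Then $R_1^0\times_{\mX^0}R_2^0$
has an étale cover by schemes $R^0$, where each $C=(R,U,f)$ is an equivariant chart
obtained both from $C_1$ and from $C_2$ by restrictions and a stabilization, and
the resulting maps $R^0\to R_i^0$ are the projections.
\end{enumerate}
\end{proposition}

\begin{proof}
$i)$ For an equivariant chart, $df|_{U^0}$ lies in the weight zero summand
$\Omega_{U^0}$ of $\Omega_U|_{U^0}$. So $R^0=\Crit(f^0)$. The map $r^0$ is smooth and
$f^0$ represents the pullback of $s$, so $C^0$ is a chart.

A $k$-point of $\mX^0$ is a point $x$ of $\mX$ with a cocharacter $\lambda$ of its
stabilizer. Apply (a) to $\mX\times B\Gm$ and the graph of $\lambda$. We get a smooth
equivariant map $r:R\to\mX$, with $R$ affine, and a point $y\in R^0$ over
$(x,\lambda)$. Embed $R$ equivariantly in a representation. Choose homogeneous
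elements of its ideal whose differentials at $y$ form a basis of the annihilator of
$T_yR$. After shrinking, their zero scheme $U$ is smooth, and $T_yU=T_yR$. The class
$r^\star s\in\mathcal O(U)/I^2$ is invariant, so it has an invariant representative
$f$. By (c), $(R,U,f)$ is a chart after shrinking.

$ii)$ The space $R_1\times_\mX R_2$ has a diagonal $\Gm$-action, with fixed locus
$R_1^0\times_{\mX^0}R_2^0$. By (b), a given fixed point has an equivariant affine
étale neighbourhood $(R',y)$. The point $y$ is fixed because $\Gm$ is connected.

We first lift the smooth map $R'\to R_i$ to the ambient scheme. Embed $R'$
equivariantly in $R_i\times E$ for some representation $E$. By smoothness, $R'$ is
cut out near $y$ by homogeneous equations whose differentials along $E$ are
independent. Lift them to homogeneous functions on $U_i\times E$. After shrinking,
their zero scheme $U_i'$ is smooth over $U_i$, and $R'=R_i\times_{U_i}U_i'$.

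We now have restrictions $C_i'$ of $C_i$ with the same critical locus $R'$. Let $N_i$
be their Hessians at $y$. The charts $C_1'\times N_2$ and $C_2'\times N_1$ both have
Hessian $N_1\oplus N_2$. Lemma \ref{lemhessian} gives a common étale restriction
$C$. Then $R\to R_1\times_\mX R_2$ is étale, and so is the induced map on fixed loci.
\end{proof}

\subsection{The induced orientation}

For an equivariant chart put $n_C=d_U^+-d_r^+$, and define a graded line bundle on
$(R^0)^{red}$ by
\[
G_C=\det\Omega_U^{\neq0}\otimes(\det\Omega_{R/\mX}^{\neq0})^{-1}\langle-2n_C\rangle .
\]
The weight decomposition gives
\begin{equation}\label{eqL}
\iota^*L_C\simeq L_{C^0}\otimes G_C\langle2n_C\rangle .
\end{equation}
The formation of $G_C$ commutes with restrictions and products, and $\nu_E$ gives an
isomorphism $G_{C\times E}\simeq G_C$.

\begin{proposition}\label{proporient}
These isomorphisms glue the $G_C$ into a graded line bundle $G_\mX$ on
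$(\mX^0)^{red}$, of degree $-\Ind$. The squares of \eqref{eqL} glue to
$\iota^*K_\mX\simeq K_{\mX^0}\otimes G_\mX^{\otimes2}$.
\end{proposition}

\begin{proof}
Let $y\in R^0(k)$ lie over $x\in\mX^0(k)$. There are exact sequences of
representations
\[
0\to\mathfrak g_x\to T_{r,y}\to T_yR\to T_x\to0,\qquad
0\to T_yR\to T_yU\to N_y\to0 .
\]
As $\dim N_y^{>0}=\dim N_y^{<0}$, they show that $G_C$ has degree $-\Ind(x)$ at $y$.
Together with $\nu_{N_y}$, they identify the fibre $G_C|_y$ with the line
\begin{equation}\label{eqfibre}
\det(T_x^{\neq0})^\vee\otimes\det\mathfrak g_x^{\neq0},
\end{equation}
which does not involve the chart. Restriction respects this identification, since it
does not change $N_y$. Stabilization respects it, since $\nu$ is multiplicative.

So on $R_1^0\times_{\mX^0}R_2^0$ the fibres of $G_{C_1}$ and $G_{C_2}$ at $k$-points
are identified, and by Proposition \ref{propcharts} $ii)$ these identifications come
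étale locally from isomorphisms of line bundles. On a reduced space such an
isomorphism is determined by its fibres. The local isomorphisms therefore glue and
satisfy the cocycle condition. The squares of \eqref{eqL} are compatible with
restriction, and with stabilization because $\nu_E$ has square $1$. They glue by
Proposition \ref{propcharts} $ii)$ as well.
\end{proof}

In particular $\Ind$ is locally constant. An orientation $o$ of $\mX$ induces the
orientation
\[
o^0=\iota^*o\otimes G_\mX^{-1}
\]
of $\mX^0$, of degree $\deg o+\Ind$. From \eqref{eqL} and \eqref{eqhalf} we get
\begin{equation}\label{eqtwist}
\iota^*[L_C\otimes o^{-1}]\{-n_C\}\simeq[L_{C^0}\otimes(o^0)^{-1}].
\end{equation}

The identification \eqref{eqfibre} is multiplicative, so product charts give
$G_{\mX_1\times\mX_2}\simeq G_{\mX_1}\boxtimes G_{\mX_2}$, and hence
$(o_1\boxtimes o_2)^0\simeq o_1^0\boxtimes o_2^0$. In the situation of (P3),
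regarding a chart of $\mX'$ as a chart of $\mX$ commutes with restriction and
stabilization. This gives
$G_{\mX'}\simeq g^{0*}G_\mX\otimes\det(T_g^{\neq0})^\vee\langle-2d_g^+\rangle$, and
hence $(o')^0\simeq g^{0*}o^0\otimes\det T_{g^0}^\vee\langle2d_g^+\rangle$. So (P3)
for $g^0$ reads $P_{\mX'^0,(o')^0}\simeq g^{0*}P_{\mX^0,o^0}\{-d_g^+\}$.

\subsection{Proof of the main theorem}

\begin{theorem}\label{theomain}
For an oriented d-critical stack $(\mX,s,o)$ there is a canonical isomorphism
\[
\theta_\mX:p_!\eta^*P_{\mX,o}\simeq P_{\mX^0,o^0},
\]
compatible with the product and pullback isomorphisms of \textup{(P2)} and
\textup{(P3)}.
\end{theorem}

If $\deg o=0$, then $o^0\langle-\Ind\rangle$ is an orientation of degree zero, and
$P_{\mX^0,o^0}$ is its DT sheaf twisted by $\{-\Ind/2\}$. So this is Theorem
\ref{theointro}.

\begin{proof}
By Lemma \ref{lemcontr} the source is $\HL_\mX P_{\mX,o}$. For an equivariant chart
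$C$, define $\theta_C$ as the composite
\begin{align*}
r^{0*}\HL_\mX P_{\mX,o}
&\simeq\HL_R(r^*P_{\mX,o})\{d_r^+\} &&\text{by }\beta_r,\\
&\simeq\HL_U\Phi_f\otimes\iota^*[L_C\otimes o^{-1}]\{d_r^+\} &&\text{by }\omega_C,\\
&\simeq\Phi_{f^0}\otimes\iota^*[L_C\otimes o^{-1}]\{-n_C\} &&\text{by }h_f,\\
&\simeq\Phi_{f^0}\otimes[L_{C^0}\otimes(o^0)^{-1}] &&\text{by \eqref{eqtwist}},\\
&\simeq r^{0*}P_{\mX^0,o^0} &&\text{by }\omega_{C^0}.
\end{align*}
The second line also uses that $\sigma^!$ and $\eta^*$ commute with tensoring by an
invertible object. We check how $\theta_C$ behaves under the three operations.

\emph{Restriction.} If $C'$ is a restriction of $C$, then $\theta_{C'}$ is the
pullback of $\theta_C$. For the first line this is the compatibility of $\beta$ with
composition. For the second and fifth it is (P1), for the third it is Proposition
\ref{proplocal}, and for the fourth it is the definition of $G_\mX$.

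\emph{Products.} We have
$\theta_{C_1\times C_2}=\theta_{C_1}\boxtimes\theta_{C_2}$. For the first line this
is the compatibility of $\beta$ with products. For the second and fifth it is (P2),
and for the third it is Proposition \ref{proplocal}. For the fourth it holds because
\eqref{eqL} is multiplicative and $[-]$ is symmetric monoidal.

\emph{Stabilization.} Taking $\mX_2=\pt$ gives
$\theta_{C\times E}=\theta_C\boxtimes\theta_E$, where $\theta_E$ is an automorphism
of $P_\pt=\un$. Taking $\mX_1=\pt$ as well shows that $\theta_E$ is multiplicative in
$E$. Now $E$ is an orthogonal sum of $E^0$ and of planes $(\bA^2,xy)$ with weights
$(m,-m)$, $m>0$. For $E^0$ we have
$\theta_{E^0}=\omega_{E^0}^{-1}\omega_{E^0}=\id$. For a plane, neither $h_{xy}$ nor
$\nu_E$ depends on $m$. The second and third lines, followed by $\nu_E$, are then
\eqref{eqhalf}, and the rest of the composite is by definition the inverse of
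\eqref{eqhalf}. Thus $\theta_E=\id$ for every $E$, and
$\theta_{C\times E}=\theta_C$.

\emph{Gluing.} By Proposition \ref{propcharts} $ii)$, any two isomorphisms
$\theta_{C_1}$ and $\theta_{C_2}$ agree on an étale cover of
$R_1^0\times_{\mX^0}R_2^0$. By Proposition \ref{propcharts} $i)$, the maps $r^0$ form
a smooth cover of $\mX^0$. The existence of the $\theta_C$ shows that
$\HL_\mX P_{\mX,o}$ is perverse up to the same locally constant shift as
$P_{\mX^0,o^0}$. The $\theta_C$ therefore descend to a unique isomorphism
$\theta_\mX$.

\emph{Compatibilities.} Both can be checked on a smooth cover. The fixed loci of
product charts cover $(\mX_1\times\mX_2)^0$, so
$\theta_{\mX_1\times\mX_2}=\theta_{\mX_1}\boxtimes\theta_{\mX_2}$. Now let
$g:\mX'\to\mX$ be smooth, and let $C$ be an equivariant chart of $\mX'$. By (P3), the
composites $\theta_C$ formed for $\mX'$ and for $\mX$ have the same last four lines,
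up to the twist $\{-d_g^+\}$. Their first lines are $\beta_r$ and $\beta_{gr}$, which
differ by $\beta_g$. So $\beta_g$ identifies $\theta_{\mX'}$ with
$g^{0*}\theta_\mX\{-d_g^+\}$.
\end{proof}

\section{Application: toric localization}\label{sectapp}

Let $\bL^{1/2}$ be the class of $\bS$ in the Grothendieck ring of monodromic mixed
Hodge structures or monodromic Nori motives. The class of the compactly supported
cohomology of a constructible subset is defined by additivity.

\begin{theorem}\label{theospace}
Let $X$ be an algebraic space with a $\Gm$-action, an invariant d-critical structure
and an equivariant orientation of degree zero. Then $X^0$ is an oriented d-critical
space, and there is a canonical isomorphism
\[
p_!\eta^*P_X\simeq P_{X^0}\{-\Ind/2\}.
\]
Suppose that $X$ is separated and of finite type, and let $X^0_c$ be the connected
components of $X^0$, with indices $\Ind_c$. Then $\eta$ is injective on $k$-points,
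and
\[
[\bH_c(X,P_X)]=\sum_c\bL^{\Ind_c/2}\,[\bH_c(X^0_c,P_{X^0_c})]
+[\bH_c(X\setminus\eta(X^+),P_X)].
\]
If $X$ is proper, then $\eta$ is bijective on $k$-points and the last term vanishes.
\end{theorem}

\begin{proof}
The structures on $X$ are pulled back, as in (P3), along the smooth equivariant map
$r:X\to\mX=[X/\Gm]$. Its relative tangent bundle has weight zero, so $d_r^+=0$, and
the indices of $X$ and $\mX$ agree. Give $X^0$ the structures pulled back from
$\mX^0$ along $r^0$, with the orientation placed in degree zero. The object
$P_X=r^*P_{\mX,o}$ is equivariant. Lemma \ref{lemcontr}, \eqref{eqbeta}, Theorem
\ref{theomain} and (P3) give
\[
p_!\eta^*P_X\simeq\HL_Xr^*P_{\mX,o}\simeq r^{0*}\HL_\mX P_{\mX,o}
\simeq r^{0*}P_{\mX^0,o^0}\simeq P_{X^0}\{-\Ind/2\}.
\]
If $X$ is separated, an orbit map $\Gm\to X$ has at most one extension to $\bA^1$,
and such an extension is equivariant. The same holds in families, so $\eta$ is a
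monomorphism. Being of finite type, it is an immersion on each piece of a finite
stratification of $X^+$. By additivity,
$[\bH_c(\eta(X^+),P_X)]=[\bH_c(X^0,p_!\eta^*P_X)]$, which gives the formula. If $X$
is proper, every orbit map extends, by the valuative criterion.
\end{proof}

\end{document}
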